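\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lk}{\operatorname{lk}}

\title{Band sums and prime hyperbolic virtual knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57K12, Secondary: 57K32}
\keywords{virtual knot, concordance, band sum, prime knot, hyperbolic knot, satellite knot, Alexander polynomial.}

\begin{document}

\begin{abstract}
Chrisman showed that each virtual knot is concordant both to a prime hyperbolic virtual knot and to a prime satellite virtual knot, with no change in the virtual genus and, for almost classical knots, no change in the Alexander polynomial. We give a short proof. It uses one move, at most four times: a band sum with an unknot along a homotopically trivial band. This move preserves the concordance class and the Alexander polynomial, and it can be chosen to make a tangle hyperbolic. We apply it in each of three horizontal layers of a thickened surface. By an Euler characteristic count, the resulting knot meets every essential vertical annulus at least three times, which forces both primeness and minimal genus. One more move, in a tubular neighborhood of this knot, gives the satellite.
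\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
A concordance class of knots in $S^3$ always contains a prime knot (Kirby--Lickorish \cite{KL}), a prime satellite knot (Livingston \cite{Liv}), and a hyperbolic knot (Myers \cite{My83}). The Alexander polynomial can be held fixed as well; see Bleiler \cite{Bl}, Kawauchi \cite{Kaw}, Silver--Whitten \cite{SW}, and Myers \cite{My19}.

Chrisman \cite{Ch} extended these results to virtual knots. The obstacle is that a knot in a thickened surface can be decomposed along vertical annuli as well as along spheres, so that a hyperbolic virtual knot may be composite. The proof in \cite{Ch} first forms a satellite with Livingston's pattern and then inserts a Kinoshita--Terasaka tangle. After each step, separate case analyses exclude local knots, annular decompositions, and special decompositions. The Alexander polynomial is then computed from a skein relation and a vanishing theorem for virtual links concordant to boundary links.

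Each of the annuli that must be excluded meets the knot at most twice, and each runs from the bottom of the thickened surface to the top. Our approach is to make such an annulus cross three hyperbolic layers, each of which costs it one intersection with the knot. This excludes all of the annuli at once.

\subsection{Main results}
We reprove the three main theorems of \cite{Ch}. The terms are recalled below.

\begin{thm}\label{thm_sat}
Given a virtual knot $\upsilon$, there is a prime satellite virtual knot that is concordant to $\upsilon$ and has the virtual genus of $\upsilon$.
\end{thm}

\begin{thm}\label{thm_hyp}
Given a virtual knot $\upsilon$, there is a prime hyperbolic virtual knot that is concordant to $\upsilon$ and has the virtual genus of $\upsilon$.
\end{thm}

\begin{thm}\label{thm_alex}
If $\upsilon$ is almost classical, then the knots in Theorems \ref{thm_sat} and \ref{thm_hyp} can be taken to be almost classical and to have the Alexander polynomial of $\upsilon$.
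\end{thm}

The unknot is not an exception, and the companion torus of the satellite is always essential.

Section \ref{sec_prime} gives a criterion for primeness. Section \ref{sec_hyp} introduces our move, the \emph{null band sum}, and proves Theorem \ref{thm_hyp}. Theorems \ref{thm_sat} and \ref{thm_alex} are proved in Sections \ref{sec_sat} and \ref{sec_alex}.

No result of \cite{Ch} is used, and no particular tangle or pattern has to be analyzed. As in \cite{Ch}, we rely on theorems of Kuperberg and Matveev on minimal representatives, on Myers' arc and gluing theorems, on Thurston's hyperbolization theorem, and on the Seifert matrix formula of Boden et al. We need the version of Myers' arc theorem that prescribes the homotopy class of the arc, and we also use Thurston's Dehn filling theorem. Each of these is stated before it is used.

Several of the ideas have precedents. Testing primeness on a minimal representative by means of Matveev's theorem is the strategy of \cite{Ch}, Section 2. Building a concordance around an arc with hyperbolic exterior is due to Myers \cite{My83}, who also stacked hyperbolic tangles in \cite{My19} to obtain large Haken number. Silver and Whitten \cite{SW} used high order twisting about unknots to obtain ribbon concordances to hyperbolic knots in $S^3$ that preserve the Alexander invariants. Twisting the band of a band sum is studied in Hedden--Watson \cite{HW}. The tubing in Section \ref{sec_alex} is the classical $S$-equivalence move (see \cite{Lic}, Chapter 8). Our contribution is the count in Lemma \ref{lem_layers}, together with the observation that a single move suffices for all three theorems.

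\subsection{Virtual knots and concordance}
We work smoothly. Knots are oriented, $I=[0,1]$, and $\Sigma$ is a closed connected oriented surface of genus $g$. An annulus in $\Sigma\times I$ is \emph{vertical} if it is isotopic to $\sigma\times I$ for a simple closed curve $\sigma$. To \emph{destabilize} a knot $K\subset\Sigma\times I$, cut along a vertical annulus that misses $K$, attach two copies of $D^2\times I$, and keep the component containing $K$. A \emph{virtual knot} is a class of knots in thickened surfaces under isotopy, orientation preserving diffeomorphisms of the surface, and destabilization \cite{CKS}. The least genus of a representative is the \emph{virtual genus}, and a representative of that genus is \emph{minimal}.

\begin{theorem}[Kuperberg \cite{Kup}]\label{thm_kup}
Every representative of a virtual knot can be carried to a minimal one by destabilizations. The minimal representative is unique up to orientation preserving diffeomorphisms respecting the top and bottom of the thickened surface.
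\end{theorem}

Following Turaev \cite{Tur}, knots $K_i\subset\Sigma_i\times I$, $i=0,1$, are \emph{concordant} if $K_1\sqcup -K_0$ bounds a properly embedded annulus in $W\times I$, for some compact oriented $3$-manifold $W$ with boundary $\Sigma_1\sqcup-\Sigma_0$. Virtual knots are concordant if some representatives of them are.

Throughout, $M$ denotes $\Sigma\times I$ if $g\geq1$. If $g=0$, it denotes the $3$-sphere obtained by capping off $S^2\times I$. Our constructions in $S^3$ miss two points by general position, so they can be regarded as taking place in $S^2\times I$. We write $E(K)$ for the exterior of $K$ in $M$.

A virtual knot is \emph{hyperbolic} if it has a representative $K$ with $E(K)$ hyperbolic. It is a \emph{satellite} if it has a representative that lies in a tubular neighborhood $N$ of another knot, but in no ball in $N$. It is \emph{almost classical} if it has a null-homologous representative.

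\subsection{Prime virtual knots}
Suppose that a separating vertical annulus meets $K$ transversely in two points. Cut along it, and close up each half with a copy of $D^2\times I$ containing an unknotted arc. This is an \emph{annular decomposition} of $K$. If $K$ and the two resulting knots represent $\upsilon$, $\upsilon_1$ and $\upsilon_2$, we write $\upsilon=\upsilon_1\#\upsilon_2$. The sum is \emph{trivial} if one summand is the unknot and the other is $\upsilon$. A virtual knot other than the unknot is \emph{prime} if every such expression for it is trivial.

A \emph{special decomposition} cuts along two disjoint vertical annuli, each meeting $K$ transversely in one point, and closes up each half by gluing its two boundary annuli together. We will only need the fact that it requires a vertical annulus meeting $K$ once.

\begin{theorem}[Matveev \cite{Mat}, Lemma 5]\label{thm_mat}
Let $\upsilon=\upsilon_1\#\upsilon_2$ be a nontrivial sum, and let $K$ be a minimal representative of $\upsilon$. Then representatives of $\upsilon_1$ and $\upsilon_2$ can be obtained from $K$ by an annular or a special decomposition.
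\end{theorem}

\section{Spanning annuli, minimality, and primeness}\label{sec_prime}

In this section we count the intersections of a knot with essential annuli, and show how the count is used to prove primeness.

\subsection{Spanning annuli}

\begin{definition}
Let $g\geq1$. A properly embedded annulus in $\Sigma\times I$ is \emph{spanning} if it joins $\Sigma\times\{0\}$ to $\Sigma\times\{1\}$ and its core is not null-homotopic in $\Sigma\times I$. For a knot $K$, let $w(K)$ be the minimum of $|A\cap K|$ over all spanning annuli $A$ transverse to $K$.
\end{definition}

A circle on a spanning annulus bounds a disc in the annulus if and only if it is null-homotopic in $\Sigma\times I$.

\begin{lemma}\label{lem_position}
Let $g\geq1$, and let $G$ be a closed surface in the interior of $\Sigma\times I$, possibly disconnected, transverse to $K$. There is a spanning annulus $A$, in general position with respect to $K$ and $G$, such that $|A\cap K|=w(K)$ and no circle of $A\cap G$ bounds a disc in $G\smallsetminus K$.
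\end{lemma}

\begin{proof}
Among the spanning annuli in general position with $|A\cap K|=w(K)$, choose one with the fewest circles in $A\cap G$. If some circle bounds a disc in $G\smallsetminus K$, then an innermost one bounds such a disc $\delta$ with interior disjoint from $A$. This circle is null-homotopic, so it also bounds a disc in $A$. Replace the latter disc by $\delta$, and push $\delta$ off $G$. The new spanning annulus has no additional intersections with $K$ and has fewer with $G$, a contradiction.
\end{proof}

\subsection{A criterion for primeness}
A $3$-manifold is \emph{$\partial$-irreducible} if its boundary is incompressible. It is \emph{anannular} if each properly embedded incompressible annulus is $\partial$-parallel. Note that the two boundary circles of a $\partial$-parallel annulus lie in the same boundary component.

\begin{proposition}\label{prop_prime}
Suppose that $E(K)$ is $\partial$-irreducible and anannular, and that either $g=0$ or $w(K)\geq3$. Then $K$ is a minimal representative of a prime virtual knot.
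\end{proposition}

\begin{proof}
A knot with a genus-lowering destabilization misses some spanning annulus. So $K$ is minimal by Theorem \ref{thm_kup}. If $g=0$, then $K$ is knotted in $S^3$, because $E(K)$ is $\partial$-irreducible. Hence, by Theorem \ref{thm_kup} again, the virtual knot represented by $K$ is nontrivial for every $g$.

Suppose that it is a nontrivial sum, and apply Theorem \ref{thm_mat}. A vertical annulus meeting $K$ once is nonseparating, which would give $g\geq1$ and $w(K)\leq1$. So the decomposition is annular, say along $\sigma\times I$. Since $g=0$ or $w(K)\geq3$, the curve $\sigma$ bounds a disc $d\subset\Sigma$.

Push the sphere $\partial(d\times I)$ slightly into the interior of $M$. It meets $E(K)$ in an annulus bounded by two meridians. This annulus is incompressible, since $E(K)$ is $\partial$-irreducible, and therefore $\partial$-parallel. Thus one of the two pieces into which it cuts $E(K)$ is a solid torus. If $g\geq1$, this is the piece in $d\times I$, since the other contains $\partial M$. If $g=0$, we can arrange the same by replacing $d$ with the complementary disc. So $K$ meets $d\times I$ in an unknotted arc. The summands are then the unknot and $K$ itself, and the sum is trivial after all.
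\end{proof}

\section{Null band sums and hyperbolic knots}\label{sec_hyp}

This section proves Theorem \ref{thm_hyp}. Section \ref{sec_simple} lists the facts that we need about hyperbolic $3$-manifolds. Section \ref{sec_band} shows that one band sum makes a tangle hyperbolic, and Section \ref{sec_layers} shows that stacking such tangles makes $w$ large.

\subsection{Simple $3$-manifolds}\label{sec_simple}
A compact connected oriented $3$-manifold with nonempty boundary, other than a ball, is \emph{simple} if it is irreducible, $\partial$-irreducible and anannular, and each incompressible torus in it is $\partial$-parallel. Myers calls these manifolds excellent.

\begin{theorem}[Thurston \cite{Th}; see Gordon \cite{Gor}, Sections 1 and 2]\label{thm_thurston}
Let $X$ be simple. Then $X$ is hyperbolic: with its boundary tori removed, it has a complete hyperbolic metric with totally geodesic boundary. If $T$ is a torus component of $\partial X$ and $T\neq\partial X$, then all but finitely many Dehn fillings of $X$ along $T$ are simple.
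\end{theorem}

\begin{theorem}[Myers \cite{My93}, Theorem 1.1]\label{thm_arc}
Let $X$ be a compact connected oriented $3$-manifold with no spheres in its boundary. Each properly embedded arc in $X$ is homotopic, relative to its endpoints, to a properly embedded arc with simple exterior.
\end{theorem}

\begin{lemma}[Myers \cite{My93}, Lemma 2.1]\label{lem_glue}
Let $G$ be a compact, two-sided, properly embedded surface in a compact connected oriented $3$-manifold $X$, each component of $G$ having negative Euler characteristic. Let $Y$ be $X$ cut along $G$, and let $G'\subset\partial Y$ be the union of the two copies of $G$. If each component of $Y$ is simple, and both $G'$ and $\overline{\partial Y\smallsetminus G'}$ are incompressible in $Y$, then $X$ is simple.
\end{lemma}

\begin{remark}\label{rem_glue}
When the components of $Y$ are simple, the two incompressibility conditions hold provided that no circle of $\partial G$ bounds a disc in $\partial X$. Indeed, no component of $\partial Y$ cut along $\partial G'$ is then a disc. So each of these components is $\pi_1$-injective in $\partial Y$, which is incompressible in $Y$.
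\end{remark}

\subsection{Null band sums}\label{sec_band}
Let $N$ be a compact connected oriented $3$-manifold. By a \emph{tangle} in $N$ we mean a nonempty, compact, oriented, properly embedded $1$-manifold $\tau$. Closed components are allowed.

\begin{definition}[Null band sum]\label{def_band}
In the interior of $N$, choose an oriented disc $D$ disjoint from $\tau$, with boundary $U$, and an arc $\beta_0$ from $\tau$ to $U$ that meets $\tau\cup D$ only at its ends. Let $\beta$ be an embedded arc obtained from $\beta_0$ by a homotopy that is fixed near the ends and otherwise avoids $\tau\cup U$. The band sum of $\tau$ and $U$ along any band with core $\beta$, compatible with the orientations, is called a \emph{null band sum of $\tau$ in $N$}.
\end{definition}

The homotopy may pass the arc through itself, and the band may have any number of full twists. If $N\subset M$ and $\tau=K\cap N$, then a null band sum of $\tau$ in $N$ gives a null band sum $K'$ of $K$ in $M$. The birth of $U$ and the saddle along the band trace out an annulus from $K$ to $K'$ in $(\Sigma\times I)\times[0,1]$. Hence \emph{$K$ and $K'$ are concordant}, with $W=\Sigma\times[0,1]$.

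\begin{proposition}\label{prop_band}
If $\partial N$ contains no spheres, then every tangle $\tau\subset N$ has a null band sum in $N$ with simple exterior.
\end{proposition}

\begin{proof}
Choose any $D$ and $\beta_0$. Theorem \ref{thm_arc}, applied in the exterior of $\tau\cup U$, gives an arc $\beta$ as in Definition \ref{def_band} for which the exterior $Y$ of $\tau\cup\beta\cup U$ is simple. Let $b$ be a band with core $\beta$, compatible with the orientations, and let $\tau_0$ be the band sum. Take a small disc $\delta$ transverse to $\beta$ whose interior meets $b$ in one cross-section, and put $c=\partial\delta$. Let $X$ be the exterior of $\tau_0\cup c$. Then $P=\delta\cap X$ is a pair of pants.

Cutting $X$ along $P$ gives the exterior of $\tau_0\cup\delta$. The complex $\tau\cup U\cup b\cup\delta$ collapses to $\tau_0\cup\delta$, by pushing in the two ends of $b$. It also collapses to $\tau\cup\beta\cup U$, by collapsing $\delta$ into $b$ and then pushing in the two long sides of $b$. So $X$ cut along $P$ is homeomorphic to $Y$.

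The boundary of $P$ consists of a longitude of $c$ and two meridians of $\tau_0$. None of these bounds a disc in $\partial X$: each is either nonseparating, or has on both sides a punctured component of $\partial N$, which has positive genus. By Lemma \ref{lem_glue} and Remark \ref{rem_glue}, $X$ is simple.

Since $c$ bounds $\delta$, the $(-1/k)$-filling of $X$ along $c$ is the exterior in $N$ of the tangle $\tau_k$ obtained by adding $k$ full twists to $b$. The twisted band still has core $\beta$, so $\tau_k$ is a null band sum of $\tau$. By Theorem \ref{thm_thurston}, its exterior is simple for all but finitely many $k$.
\end{proof}

\subsection{Stacking layers}\label{sec_layers}
In the next lemma we rescale $I$ to $[0,n]$. The surface $\Sigma\times\{i\}$ is called \emph{level} $i$.

\begin{lemma}\label{lem_layers}
Let $g\geq1$ and $n\geq2$. Let $J\subset\Sigma\times[0,n]$ be a knot that is transverse to the levels $1,\dots,n-1$ and meets each of them. Suppose that, for $1\leq i\leq n$, the exterior $X_i$ of $J$ in the layer $\Sigma\times[i-1,i]$ is simple. Then $E(J)$ is simple and $w(J)\geq n$.
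\end{lemma}

\begin{proof}
Let $G$ be the union of the levels $1,\dots,n-1$. The components of $G\cap E(J)$ have negative Euler characteristic and are bounded by meridians of $J$. By Remark \ref{rem_glue} they are incompressible in the adjacent $X_i$, and $E(J)$ is simple by Lemma \ref{lem_glue}.

Choose $A$ as in Lemma \ref{lem_position}. Taking the neighborhood of $J$ thin, we may assume that $A\cap E(J)$ is $A$ with $w(J)$ discs removed, all disjoint from $G$. Cut this surface along $G$ into connected \emph{pieces}. Their Euler characteristics add up to $-w(J)$. No piece is a disc, for its boundary would then bound a disc in $G\smallsetminus J$ by incompressibility. So every piece has $\chi\leq0$, and it suffices to find a piece with $\chi<0$ in each $X_i$.

Consider the circles in which $A$ meets the levels $0,\dots,n$, and keep those that are essential in $A$. They occur in a linear order along $A$, starting on level $0$ and ending on level $n$. Two consecutive ones lie in the boundary of a common piece, so their levels differ by at most one. Hence for each $i$ there is a piece $Q\subset X_i$ having such a circle on level $i-1$ and another on level $i$.

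Suppose that $Q$ is an annulus. Its core is not null-homotopic in $M$, so it is incompressible. It is therefore parallel to an annulus $Q'\subset\partial X_i$ with the same boundary. As $Q'$ runs from one level to the other, it contains a boundary circle of one of the punctured levels. This circle is a meridian of $J$. It bounds no disc in $E(J)$, so it is a core of $Q'$. But meridians are null-homotopic in $M$ and the circles of $\partial Q'$ are not. This contradiction shows that $\chi(Q)<0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_hyp}}\label{sec_proof_hyp}
Let $K\subset\Sigma\times I$ be a minimal representative of $\upsilon$. If $g=0$, apply Proposition \ref{prop_band} to $K$ in $S^3$ and call the result $J$. If $g\geq1$, rescale $I$ to $[0,3]$ and isotope $K$ so that it meets levels $1$ and $2$, transversely. Apply Proposition \ref{prop_band} in each of the three layers and call the result $J$. In this case $w(J)\geq3$ by Lemma \ref{lem_layers}.

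In both cases $E(J)$ is simple, and hence hyperbolic. The knot $J$ is concordant to $K$, since it is obtained by null band sums. By Proposition \ref{prop_prime}, it represents a prime virtual knot of virtual genus $g$. \hfill$\square$

\section{Satellites}\label{sec_sat}

To prove Theorem \ref{thm_sat}, we perform one more null band sum, this time close to the knot $J$. We first check that this preserves the hypotheses of Proposition \ref{prop_prime}.

\subsection{Annuli and companion tori}

\begin{lemma}\label{lem_sat}
Let $J\subset M$ be a knot with simple exterior, let $N$ be a tubular neighborhood of $J$, and put $T=\partial N$. Let $J'\subset N$ be a knot whose exterior $Y$ in $N$ is simple. Then:
\begin{enumerate}
\item $T$ is incompressible and not $\partial$-parallel in $E(J')$, and $J'$ lies in no ball in $N$;
\item $E(J')$ is $\partial$-irreducible and anannular;
\item if $g\geq1$, then $w(J')\geq w(J)$.
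\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $E(J')=E(J)\cup_T Y$. Both sides are simple, so $T$ is incompressible in each, and neither is $T\times I$. Since $Y$ is irreducible, $J'$ lies in no ball in $N$.

(2) The manifold $E(J')$ is a union of irreducible, $\partial$-irreducible manifolds along an incompressible torus, so it is irreducible and $\partial$-irreducible. An incompressible annulus $Q\subset E(J')$ can thus be isotoped to meet $T$ only in circles essential in $Q$. These cut $Q$ into incompressible annuli, each of which is $\partial$-parallel in $E(J)$ or in $Y$. If $Q$ met $T$, an outermost one would join $T$ to a different boundary component, which is impossible. So $Q$ lies on one side of $T$, where it is parallel into a boundary component other than $T$.

(3) Apply Lemma \ref{lem_position} to $J'$ and $G=T$. This gives a spanning annulus $A$ with $|A\cap J'|=w(J')$ that meets $T$ only in circles essential in $T$. One of these circles bounds a disc in $A$. Otherwise the component of $A\cap E(J)$ meeting $\Sigma\times\{0\}$ would be an incompressible annulus joining two different components of $\partial E(J)$. An innermost such disc compresses $T$, so it lies in $N$ and is a meridian disc. The circles of $A\cap T$ are parallel in $T$, so they are all meridians, and hence they all bound discs in $A$.

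Let $\delta_1,\dots,\delta_r$ be the outermost of these discs. The rest of $A$ lies in $E(J)$. Replacing the $\delta_j$ by disjoint standard meridian discs of $N$ gives a spanning annulus that meets $J$ in $r$ points, so $r\geq w(J)$. On the other hand, each $\delta_j$ contains an innermost disc, and this must meet $J'$ because $T$ is incompressible in $E(J')$. Hence $w(J')\geq r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_sat}}\label{sec_proof_sat}
Let $K$ and $J$ be as in Section \ref{sec_proof_hyp}, and let $N$ be a tubular neighborhood of $J$. By Proposition \ref{prop_band}, $J$ has a null band sum $J'$ in $N$ whose exterior in $N$ is simple. Then $J'$ is concordant to $J$, and so to $K$. By Lemma \ref{lem_sat}(1), it is a satellite with essential companion torus. By parts (2) and (3) and Proposition \ref{prop_prime}, it represents a prime virtual knot of virtual genus $g$. \hfill$\square$

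\section{The Alexander polynomial}\label{sec_alex}

It remains to show that null band sums do not change the Alexander polynomial. This is the only place where the homotopy condition in Definition \ref{def_band} is used.

\subsection{Seifert matrices and tubes}
For disjoint oriented knots $x,y\subset\Sigma\times I$, the linking number $\lk_\Sigma(x,y)$ is the class of $y$ in $H_1(\Sigma\times I\smallsetminus x,\Sigma\times\{1\})\cong\mathbb{Z}$. It is not symmetric in general. However, if one of the knots bounds a disc, then both $\lk_\Sigma(x,y)$ and $\lk_\Sigma(y,x)$ equal the intersection number of that disc with the other knot.

Let $S$ be a compact oriented surface in the interior of $\Sigma\times I$, possibly disconnected, with no closed components. Choose curves $a_i$ forming a basis of $H_1(S)$, let $a_i^\pm$ be their push-offs, and set
\[
V^\pm=\bigl(\lk_\Sigma(a_i^\pm,a_j)\bigr),\qquad \Delta_S(t)=\det(tV^--V^+).
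\]
Write $\doteq$ for equality up to a unit of $\mathbb{Z}[t^{\pm1}]$. A null-homologous knot $K$ bounds a connected Seifert surface $F$. By Boden et al.\ \cite{BGHNW}, Corollary 7.3, $\Delta_F$ depends up to $\doteq$ only on the virtual knot represented by $K$. This is the \emph{Alexander polynomial} $\Delta_K$.

\begin{lemma}\label{lem_tube}
Let $\alpha$ be an arc with interior disjoint from $S$, whose ends lie on the same side of the same component of $S$. If $S'$ is obtained by tubing $S$ along $\alpha$, then $\Delta_{S'}\doteq\Delta_S$.
\end{lemma}

\begin{proof}
Choose the $a_i$ away from the tube. They extend to a basis of $H_1(S')$ by a meridian $m$ of the tube and a curve $\ell$ running over the tube once. The curves $m$, $m^+$ and $m^-$ bound cross-sectional discs of the tube. Counting intersections with these discs shows that all entries of $V^\pm$ in the row and column of $m$ vanish, except in positions $(m,\ell)$ and $(\ell,m)$. In each of these two positions, one of $V^+,V^-$ has entry $\pm1$ and the other has entry $0$. Expanding $\det(tV^--V^+)$ along the row and column of $m$ therefore leaves a unit times $\Delta_S$.
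\end{proof}

\begin{proposition}\label{prop_alex}
If $K\subset\Sigma\times I$ is null-homologous and $K'$ is a null band sum of $K$, then $K'$ is null-homologous and $\Delta_{K'}\doteq\Delta_K$.
\end{proposition}

\begin{proof}
Let $D$, $U$, $\beta_0$ and $\beta$ be as in Definition \ref{def_band}. An isotopy fixing $K$ shrinks $\beta_0\cup D$ into a small neighborhood of a point of $K$. We may therefore choose a connected Seifert surface $F$ for $K$ that meets $\beta_0\cup D$ only in that point, with $\beta_0$ pointing away from $F$. Put $S=F\sqcup D$, so that $\Delta_S=\Delta_F$.

Make the interior of $\beta$ transverse to $S$. Traveling along $\beta$, write $x^{\pm1}$ at each intersection with $F$ and $y^{\pm1}$ at each intersection with $D$, according to its sign. The two disjoint surfaces define a map from the complement of $K\cup U$ to a wedge of two circles. Hence the element of the free group $\langle x,y\rangle$ represented by this word is unchanged by the homotopy from $\beta$ to $\beta_0$. The word of $\beta_0$ is empty, so the word of $\beta$ freely reduces to the empty word.

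If the word is not already empty, it has two adjacent letters that cancel. The subarc of $\beta$ between them satisfies the hypothesis of Lemma \ref{lem_tube}. Tubing $S$ along this subarc deletes the two letters. Repeating with successively thinner tubes, we obtain a two-component surface $S'$, bounded by $K\cup U$ and disjoint from the interior of $\beta$, with $\Delta_{S'}\doteq\Delta_S$.

Now narrow the band $b$ that defines $K'$ until it meets $S'$ only in its two ends. Then $S'\cup b$ is a connected Seifert surface for $K'$. Since $b$ joins different components of $S'$, a basis of $H_1(S')$ is also a basis of $H_1(S'\cup b)$. Thus $\Delta_{K'}\doteq\Delta_{S'}\doteq\Delta_K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_alex}}
Suppose that a null-homologous knot in $\Sigma\times I$ misses $\sigma\times I$. In the manifold cut open along $\sigma\times I$, the knot is homologous to a combination of the two copies of $\sigma$, and these bound after capping off. So destabilization keeps a knot null-homologous. By Theorem \ref{thm_kup}, an almost classical knot $\upsilon$ therefore has a null-homologous minimal representative $K$. The knots $J$ and $J'$ of Sections \ref{sec_proof_hyp} and \ref{sec_proof_sat} are obtained from $K$ by at most four null band sums. By Proposition \ref{prop_alex}, they are null-homologous and $\Delta_{J'}\doteq\Delta_J\doteq\Delta_K$. \hfill$\square$

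\section{Conclusion}

The construction gives a little more than was required. By Theorem \ref{thm_kup}, the value of $w$ on a minimal representative is an invariant of virtual knots of positive virtual genus. Using $n$ layers in place of three makes it at least $n$. So for $g\geq1$ there are infinitely many distinct knots satisfying each of Theorems \ref{thm_sat}, \ref{thm_hyp} and \ref{thm_alex}. Also, the minimality of $K$ served only to identify $g$ with the virtual genus of $\upsilon$. Starting from a stabilized representative, the same proof realizes any larger virtual genus.

Two questions are left open here. The proof does not specify how many twists are needed in Proposition \ref{prop_band}, and it would be useful to have an explicit bound. Finally, Chrisman \cite{Ch} suggests extending Theorem \ref{thm_alex} to the generalized Alexander polynomial of an arbitrary virtual knot. Proposition \ref{prop_alex} depends on Seifert surfaces and does not address this. Can the bands be chosen so that this polynomial is preserved too?

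\end{document}
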